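\documentclass[12pt, letterpaper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A thin magnetic wall reflects specularly]{A short proof that a thin magnetic wall reflects specularly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K.~Z.~Zhang proved that, for the 1.5D relativistic Vlasov-Maxwell system on an
interval, a confining magnetic field concentrated near the endpoints produces
specular reflection in the limit. We give a short, self-contained proof. Near
the boundary, the test function is replaced by a function of the energy and the
canonical momentum, and the singular term in the weak formulation cancels
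exactly. The uniform bound on the fields is derived from conservation of charge.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

In a fusion device the plasma is held away from the wall by a magnetic field.
Confinement by a field that is large near the wall has been proved for the
Vlasov-Poisson system in \cite{CCM}, and for the relativistic Vlasov-Maxwell
(RVM) system in \cite{NNS} and \cite{JSW}. In much of kinetic theory, on the
other hand, the wall is modeled by the \emph{specular boundary condition}; see
for instance \cite{Guo}. Zhang \cite{Z} connected the two descriptions by
showing that, for the 1.5D RVM system, the second is a limit of the first. The
purpose of this paper is to simplify the proof of that theorem.

Let $x\in\Omega=(0,1)$, $v\in\R^2$, $\la v\ra=\sqrt{1+|v|^2}$ and
$\hat v=v/\la v\ra$. The particle density $f(t,x,v)\geq0$ and the internal
fields $E=(E_1,E_2)$ and $B$ satisfy
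\begin{equation}\label{Vlasov}
\partial_tf+\hat v_1\partial_xf+K\cdot\nabla_vf
+B_{ext,N}\,(\hat v_2\partial_{v_1}f-\hat v_1\partial_{v_2}f)=0,
\end{equation}
\begin{equation}\label{Maxwell}
\begin{aligned}
&\partial_tE_1=-j_1, &\qquad& \partial_xE_1=\rho,\\
&\partial_tE_2+\partial_xB=-j_2, && \partial_tB+\partial_xE_2=0,
\end{aligned}
\end{equation}
where
\[
K=(E_1+\hat v_2B,\ E_2-\hat v_1B),\qquad
\rho=\int_{\R^2}f\,dv,\qquad j=\int_{\R^2}\hat vf\,dv .
\]
The external field $B_{ext,N}(x)$ equals $Nb(Nx)$ near $x=0$ and $-Nb(N(1-x))$
near $x=1$, and it vanishes at distance $1/N$ or more from these points. The
limit problem is \eqref{Vlasov}--\eqref{Maxwell} with no external field and with
\begin{equation}\label{specular}
f(t,x,v_1,v_2)=f(t,x,-v_1,v_2)\quad\text{for } x=0,1 .
\end{equation}
The profile $b$, the data and the notions of solution are specified in
Section~\ref{Setup}.

\begin{theorem}[{\cite[Theorem 1.1]{Z}}]\label{main}
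Let $T>0$. For each $N$, let $(f^N,E^N,B^N)$ be a strong $C^1$ solution of
\eqref{Vlasov}--\eqref{Maxwell} on $[0,T]$ with the initial-boundary conditions
\eqref{data}. Then, along a subsequence, $f^N\rightharpoonup f$ weakly$^*$ in
$L^\infty([0,T]\times\Omega\times\R^2)$ and $(E^N,B^N)\to(E,B)$ uniformly on
$[0,T]\times\overline\Omega$. The limit is a weak solution, in the sense of
Definition~\ref{D:weak}, of the RVM system without external field, with the same
conditions \eqref{data} and the specular condition \eqref{specular}.
\end{theorem}

The obstacle is the term
\begin{equation}\label{singular}
\iiint f^NB_{ext,N}\,(\hat v_2\partial_{v_1}\alpha-\hat v_1\partial_{v_2}\alpha)
\,dv\,dx\,dt
\end{equation}
that arises when \eqref{Vlasov} is tested against a function $\alpha$. The proof
in \cite{Z}, which is the only earlier one we know of, follows the particles
through the boundary layer. It constructs a reflection time for a model flow,
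compares the true flow and its derivatives with those of the model, estimates
the Jacobian of the reflection map, and changes variables in \eqref{singular}.

We modify the test function instead. An admissible $\alpha$ is even in $v_1$ at
the wall, so there it is a function of $t$, $\la v\ra$ and $v_2$. Inside the
layer we use the same function of $t$, $\la v\ra$ and $v_2+\psi_N(x)$, where
$\psi_N'=B_{ext,N}$. The external field changes neither of the last two
quantities along a trajectory, so it drops out of the weak formulation. What
remains is a bounded error on a set of measure $O(1/N)$. None of the four steps
above is needed, and the bound $O(N^{-1/10})$ for \eqref{singular} given in
\cite{Z} improves to $O(1/N)$.

Several ingredients come from earlier work. The canonical momentum is used to
prove confinement in \cite{NNS} and \cite{Z}, and Lemma~\ref{L:confine} is that
argument. Correcting a test function is a standard device in singular limits
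\cite{Evans}, as is the use of invariants of the dominant flow in gyrokinetic
theory \cite{Bostan}. Lemma~\ref{L:even} is an elementary case of a theorem of
Whitney \cite{Whitney}. For compactness of the fields we use the splitting of
Glassey and Strauss \cite{GStr}, as do \cite{GSc}, \cite{NNS} and \cite{Z}, but
we apply it only outside the layer, so that the external field never has to be
estimated. The $L^\infty$ bound on the fields is quoted in \cite{Z} from
\cite{NNS}, where it rests on the energy cone estimate of \cite{GSc}. We prove it
directly from the flux of charge through light rays, a quantity also used in
three dimensions, for example in \cite{WY}. As in \cite{Z}, the solutions for
fixed $N$ are the given objects of the theorem; for their construction see
\cite{NNS}. No result of the papers just cited is assumed in the proof.

Section~\ref{Setup} fixes the setting. Section~\ref{Bounds} contains the uniform
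bounds and the compactness of the fields. The corrected test function is built
in Section~\ref{Test}, and Theorem~\ref{main} is proved in Section~\ref{Proof}.
Sections~\ref{Finite} and~\ref{Two} treat the two variants considered in
\cite{Z}, a finite external field and a plasma with two species. The appendix
contains the lemma on even functions.

\section{Setup}\label{Setup}

We assume that
\begin{equation}\label{profile}
\begin{gathered}
b\in C^1(0,\infty),\qquad b=0\ \text{ on }[1,\infty),\\
\Psi(y):=\int_1^yb(z)\,dz\to+\infty\ \text{ as }y\to0 .
\end{gathered}
\end{equation}
These are among the standing assumptions of \cite[Section 2]{Z}. The sign
conditions imposed there on $b'$, $b''$ and $b'''$ will not be needed. With
$d(x)=\min\{x,1-x\}$, set
\[
\psi_N(x)=\Psi(Nd(x)),\qquad B_{ext,N}=\psi_N' .
\]
The initial-boundary conditions, which do not depend on $N$, are
\begin{equation}\label{data}
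\begin{gathered}
(f,E_1,E_2,B)|_{t=0}=(f_0,E_{1,0},E_{2,0},B_0),\\
E_1(t,0)=\lambda,\qquad E_2(t,0)=E_{2,b}(t),\qquad B(t,1)=B_b(t).
\end{gathered}
\end{equation}
Here $f_0\geq0$ is $C^1$ and supported in
$[\epsilon_0,1-\epsilon_0]\times\{|v|\leq k_0\}$ with $0<\epsilon_0<1/2$, the
number $\lambda$ is real, and
$E_{1,0}(x)=\lambda+\int_0^x\int_{\R^2}f_0\,dv\,dy$. The other data are $C^1$,
with $E_{2,b}(0)=E_{2,0}(0)$ and $B_b(0)=B_0(1)$.

Let $Q=[0,T]\times\overline\Omega$. In a \emph{strong $C^1$ solution}, $f$, $E$
and $B$ are $C^1$ for $0\leq t\leq T$ and $x\in\Omega$, the fields are continuous
on $Q$, and the equations hold pointwise. Triple integrals are taken over
$[0,T]\times\Omega\times\R^2$. The following is \cite[Definition 2.2]{Z}.

\begin{definition}\label{D:weak}
Locally integrable functions $f\geq0$, $E$, $B$ form a weak solution of the
specular problem if the following two conditions hold.

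1) For every $\alpha\in C_c^\infty([0,T)\times\overline\Omega\times\R^2)$ that is
even in $v_1$ at $x=0$ and at $x=1$,
\begin{equation}\label{weakV}
\iiint f\,(\partial_t\alpha+\hat v_1\partial_x\alpha+K\cdot\nabla_v\alpha)
+\iint_{\Omega\times\R^2}f_0\,\alpha|_{t=0}=0 .
\end{equation}

2) For all $\varphi_1,\dots,\varphi_4\in C_c^\infty([0,T)\times\overline\Omega)$
with $\varphi_2(t,1)=\varphi_3(t,0)=\varphi_4(t,1)=0$,
\begin{equation}\label{weakM}
\begin{aligned}
&\iint_Q(E_1\partial_t\varphi_1-j_1\varphi_1)
 +\int_\Omega E_{1,0}\,\varphi_1|_{t=0}=0,\\
&\iint_Q(E_1\partial_x\varphi_2+\rho\varphi_2)
 +\lambda\int_0^T\varphi_2|_{x=0}=0,\\
&\iint_Q(E_2\partial_t\varphi_3+B\partial_x\varphi_3-j_2\varphi_3)
 +\int_\Omega E_{2,0}\,\varphi_3|_{t=0}=\int_0^TB_b\,\varphi_3|_{x=1},\\
&\iint_Q(B\partial_t\varphi_4+E_2\partial_x\varphi_4)
 +\int_\Omega B_0\,\varphi_4|_{t=0}=-\int_0^TE_{2,b}\,\varphi_4|_{x=0}.
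\end{aligned}
\end{equation}
\end{definition}

From now on $N\geq2/\epsilon_0$. The \emph{layer}
$\Gamma_N=\{x\in\Omega:d(x)<2/N\}$ then has measure $4/N$, and $f_0$ vanishes for
$x\in\Gamma_N$. Fix a smooth nondecreasing function $\chi$ equal to $0$ on
$(-\infty,1]$ and to $1$ on $[2,\infty)$, and let $\chi_N(x)=\chi(Nd(x))$. Then
\begin{equation}\label{cutoff}
\begin{gathered}
\chi_N=1\ \text{ on }\Omega\setminus\Gamma_N,\qquad
\psi_N=B_{ext,N}=0\ \text{ on }\supp\chi_N,\\
|\chi_N'|\leq CN,\qquad \int_\Omega|\chi_N'|\,dx=2 .
\end{gathered}
\end{equation}
Constants $C$ depend only on the data and $T$, and constants $C_\alpha$ may also
depend on $\alpha$. Neither depends on $N$ or on $b$.

\section{Uniform Bounds and Compactness of the Fields}\label{Bounds}

In the proofs of this section we drop the superscript $N$ from the solution.
Define
\[
L_N^0=\partial_t+\hat v_1\partial_x+K^N\cdot\nabla_v,\qquad
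L_N=L_N^0+\psi_N'\,(\hat v_2\partial_{v_1}-\hat v_1\partial_{v_2}),
\]
so that \eqref{Vlasov} reads $L_Nf^N=0$. Both vector fields are divergence free,
because $\partial_{v_1}\hat v_2=\partial_{v_2}\hat v_1$. The energy $\la v\ra$
and the canonical momentum $p_N:=v_2+\psi_N(x)$ satisfy
\begin{equation}\label{invariants}
L_N\la v\ra=\hat v\cdot E^N,\qquad
L_Np_N=\hat v_1\psi_N'+K_2^N-\hat v_1\psi_N'=K_2^N .
\end{equation}
The external field is absent from both right-hand sides.

\begin{lemma}\label{L:confine}
Each $f^N$ has compact support in $[0,T]\times\Omega\times\R^2$, and
$0\leq f^N\leq\|f_0\|_\infty$. On the support of $f^N$,
\[
\la v\ra\leq P_N(t):=1+k_0+\int_0^t\|E^N(s)\|_\infty\,ds .
\]
\end{lemma}

\begin{proof}
For fixed $N$ the fields are bounded on $Q$. By \eqref{invariants}, $\la v\ra$
and $p_N$ stay bounded along each characteristic of $L_N$, and hence so does
$\psi_N=p_N-v_2$. Since $\psi_N\to+\infty$ at the walls, the characteristic stays
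in a compact subset of $\Omega\times\R^2$ and exists on all of $[0,T]$. One
compact set serves for all characteristics that start in $\supp f_0$, and along
these $\la v\ra\leq P_N(t)$ by \eqref{invariants}. The lemma follows because $f$
is constant along characteristics.
\end{proof}

We represent $E_2$ and $B$ by the method of images. For a function $g$ on $Q$
that vanishes near the walls, let $\tilde g$ be its extension to $x\in\R$ that is
odd about $x=0$ and even about $x=1$, and put
\[
\I[g](t,x)=\int_0^t\tilde g(s,x-t+s)\,ds .
\]
A \emph{light segment} is a segment $\gamma\subset Q$ with direction
$(1,\sigma)$, where $\sigma=\pm1$. It lasts at most one unit of time, and
$\int_\gamma$ denotes integration along it with respect to time. The path of
integration in $\I[g](t,x)$ folds back into at most $T+2$ light segments.
Therefore, for $g\in C^1$,
\begin{equation}\label{fold}
\begin{aligned}
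|\I[g](t,x)|&\leq(T+2)\sup_\gamma\Big|\int_\gamma g\Big|,\\
|\partial_x\I[g](t,x)|&\leq(T+2)\sup_\gamma\Big|\int_\gamma\partial_xg\Big|,
\end{aligned}
\end{equation}
where $\gamma$ ranges over the light segments in $[0,t]\times\overline\Omega$.

\begin{lemma}\label{L:rep}
There is a bounded function $h$, determined by the data alone, such that for
$0\leq t\leq T$ and $x\in\Omega$,
\begin{equation}\label{rep}
(B^N\pm E_2^N)(t,x)=h(t,\pm x)-\I[j_2^N](t,\pm x).
\end{equation}
\end{lemma}

\begin{proof}
Extend $E_2$ to $x\in\R\setminus\mathbb Z$ with the parities of $\tilde\jmath_2$,
and $B$ with the opposite parities. Let $u=B+E_2$, so that the left side of
\eqref{rep} is $u(t,\pm x)$. By \eqref{Maxwell},
$(\partial_t+\partial_x)u=-\tilde\jmath_2$ for $x\notin\mathbb Z$. The jump of
$u$ is $\pm2E_{2,b}(t)$ at an even integer and $\pm2B_b(t)$ at an odd one.
Integrating along $s\mapsto(s,x-t+s)$ gives $u=h-\I[j_2]$, where $h(t,x)$ is the
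sum of an initial value of $u$ and at most $T+1$ of these jumps.
\end{proof}

\begin{lemma}\label{L:bound}
We have $P_N(T)\leq C$, and $|E^N|+|B^N|+\rho^N+|j^N|\leq C$ on $Q$.
\end{lemma}

\begin{proof}
Let $M=\|f_0\|_{L^1}$. The field $E_1$ is nondecreasing in $x$, and it is
independent of $t$ near the walls, where $j_1=0$. Hence
$\lambda\leq E_1\leq\lambda+M$. Since $|j|\leq\rho$, for $\sigma=\pm1$ we have
\[
j_2^2\leq\rho^2-j_1^2\leq2\rho\,(\rho-\sigma j_1),\qquad
0\leq\rho-\sigma j_1=\sigma(\partial_t+\sigma\partial_x)E_1 .
\]
By Lemma~\ref{L:confine}, $\rho\leq\pi\|f_0\|_\infty P_N(t)^2$ up to time $t$.
So for every light segment $\gamma$ in $[0,t]\times\overline\Omega$,
\begin{equation}\label{flux}
\Big|\int_\gamma j_2\Big|^2\leq\int_\gamma j_2^2
\leq2\pi\|f_0\|_\infty M\,P_N(t)^2 .
\end{equation}
As $P_N\geq1$, \eqref{fold} and \eqref{rep} now give
$\|E(t)\|_\infty+\|B(t)\|_\infty\leq CP_N(t)$. In particular $P_N'\leq CP_N$.
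Thus $P_N(T)\leq C$, and the other bounds follow.
\end{proof}

\begin{lemma}\label{L:compact}
A subsequence of $(E^N,B^N)$ converges uniformly on $Q$.
\end{lemma}

\begin{proof}
By \eqref{Maxwell} and Lemma~\ref{L:bound}, $E_1$ is bounded and Lipschitz
uniformly in $N$. A light segment spends time at most $4/N$ in the layer, so
$|\I[(1-\chi_N)j_2]|\leq C/N$. In view of \eqref{rep} and the Arzel\`a-Ascoli
theorem, it suffices to show that $\I[\chi_Nj_2]$ is bounded in $C^1$ uniformly
in $N$. This function and its derivative in the direction
$\partial_t+\partial_x$ are bounded, since $j_2$ is. By \eqref{fold}, it remains
to prove that
\begin{equation}\label{goal}
\Big|\int_\gamma\partial_x(\chi_Nj_2)\Big|\leq C
\quad\text{for every light segment }\gamma .
\end{equation}

Let $D=\partial_t+\sigma\partial_x$ be the derivative along $\gamma$, and put
\[
w(v)=\frac{\hat v_2}{\sigma-\hat v_1},\qquad
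m=\int_{\R^2}wf\,dv,\qquad r=\int_{\R^2}(K\cdot\nabla_vw)f\,dv .
\]
The weight $w$ is smooth, so $|m|+|r|\leq C$ by Lemmas~\ref{L:confine}
and~\ref{L:bound}. Multiply \eqref{Vlasov} by $w$, integrate in $v$, and use
$\hat v_1w=\sigma w-\hat v_2$. On $\supp\chi_N$, where there is no external
field, the result is $Dm-\partial_xj_2=r$. Hence
\[
\partial_x(\chi_Nj_2)=D(\chi_Nm)+\chi_N'\,(j_2-\sigma m)-\chi_Nr .
\]
On integration over $\gamma$, the first term leaves two bounded endpoint values.
The second contributes at most $C\int_\Omega|\chi_N'|\,dx=2C$, and the third is
bounded. This proves \eqref{goal}.
\end{proof}

\section{Test Functions near the Boundary}\label{Test}

The next lemma says that $f^N$ already satisfies the weak formulation of the
specular problem, up to a small error.

\begin{lemma}\label{L:key}
For every $\alpha$ as in Definition~\ref{D:weak},
\begin{equation}\label{key}
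\Big|\iiint f^NL_N^0\alpha+\iint_{\Omega\times\R^2}f_0\,\alpha|_{t=0}\Big|
\leq\frac{C_\alpha}{N}.
\end{equation}
\end{lemma}

\begin{proof}
For $i=0,1$, the function $\alpha(t,i,v)$ is even in $v_1$. By
Lemma~\ref{L:even} there is a function $a_i(t,e,p)$ in $C_c^1([0,T)\times\R^2)$
with $\alpha(t,i,v)=a_i(t,\la v\ra,v_2)$. On the half of $\Omega$ adjacent to
$x=i$, define
\begin{equation}\label{corrected}
\alpha_N=\chi_N\,\alpha+(1-\chi_N)\,a_i(t,\la v\ra,p_N).
\end{equation}
Then $\alpha_N$ is $C^1$ on $[0,T]\times\Omega\times\R^2$, vanishes at $t=T$, and
equals $\alpha$ outside the layer.

On $\supp\chi_N$ we have $L_N=L_N^0$ and $p_N=v_2$, and therefore
$a_i(t,\la v\ra,p_N)=\alpha(t,i,v)$. Together with \eqref{invariants} and the
chain rule, this gives
\begin{equation}\label{identity}
\begin{aligned}
L_N\alpha_N={}&\chi_NL_N^0\alpha
 +\hat v_1\chi_N'\,\big[\alpha(t,x,v)-\alpha(t,i,v)\big]\\
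&+(1-\chi_N)\big[\partial_ta_i+(\hat v\cdot E^N)\,\partial_ea_i
 +K_2^N\,\partial_pa_i\big],
\end{aligned}
\end{equation}
with the derivatives of $a_i$ evaluated at $(t,\la v\ra,p_N)$. The first and
third terms are bounded by $C_\alpha$, by Lemma~\ref{L:bound}. So is the second,
because $|\chi_N'|\leq CN$ and $|x-i|\leq2/N$ where $\chi_N'\neq0$. Outside the
layer the right side is just $L_N^0\alpha$. Thus
\begin{equation}\label{error}
|L_N\alpha_N-L_N^0\alpha|\leq C_\alpha\mathbf 1_{\Gamma_N}(x).
\end{equation}

Now multiply $L_Nf^N=0$ by $\alpha_N$ and integrate by parts. There are no wall
terms, by Lemma~\ref{L:confine}, and $\alpha_N=\alpha$ wherever $f_0\neq0$. Hence
\[
\iiint f^NL_N\alpha_N+\iint_{\Omega\times\R^2}f_0\,\alpha|_{t=0}=0 .
\]
By \eqref{error}, the left side of \eqref{key} is therefore at most
$C_\alpha\int_0^T\int_{\Gamma_N}\rho^N\,dx\,dt$. Since $\rho^N\leq C$ and
$|\Gamma_N|=4/N$, the lemma follows.
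\end{proof}

\section{Proof of the Main Theorem}\label{Proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{L:confine} and~\ref{L:compact}, there is a subsequence along which
$f^N\rightharpoonup f\geq0$ weakly$^*$ in $L^\infty$ and $(E^N,B^N)\to(E,B)$
uniformly on $Q$. For $\alpha$ as in Definition~\ref{D:weak},
\[
L_N^0\alpha\to\partial_t\alpha+\hat v_1\partial_x\alpha+K\cdot\nabla_v\alpha
\quad\text{in }L^1([0,T]\times\Omega\times\R^2).
\]
Letting $N\to\infty$ in \eqref{key} therefore gives \eqref{weakV}.

By Lemma~\ref{L:bound}, the $f^N$ are supported in a fixed ball in $v$, so
$\rho^N\rightharpoonup\rho$ and $j^N\rightharpoonup j$ weakly$^*$ in
$L^\infty(Q)$. Integration by parts in \eqref{Maxwell} shows that each
$(E^N,B^N,\rho^N,j^N)$ satisfies \eqref{weakM}. These identities are linear and
their data do not depend on $N$, so they pass to the limit.
\end{proof}

\section{Finite External Fields}\label{Finite}

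The blow-up of $\Psi$ was used only in Lemma~\ref{L:confine}. Let us drop it from
\eqref{profile}, and consider instead strong solutions for which each $f^N$ has
compact support in $[0,T]\times\Omega\times\R^2$. A characteristic on which
$f^N\neq0$ stays in this support and so extends back to $t=0$. Hence the
conclusions of Lemma~\ref{L:confine} still hold, and Theorem~\ref{main} follows
with the same proof.

This covers the solutions of \cite[Section 7]{Z}, where $\Psi(0)$ is finite but
large. The a priori bound that keeps those solutions off the walls is also
immediate. By \eqref{invariants} and Lemma~\ref{L:bound}, we have
$|\psi_N|=|p_N-v_2|\leq C_*$ on $\supp f^N$, with $C_*$ independent of $N$ and
$b$. If $\Psi(0)>C_*$, then $d(x)\geq y_0/N$ on $\supp f^N$ for some $y_0>0$
independent of $N$.

\section{Two Species}\label{Two}

In the model of \cite[Section 8]{Z}, densities $f^\pm$ solve \eqref{Vlasov} with
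both force terms multiplied by $\pm1$. Each $f_0^\pm$ satisfies the assumptions
on $f_0$, and the sources in \eqref{Maxwell} and in $E_{1,0}$ are computed from
$f^+-f^-$. Theorem~\ref{main} holds for this model too, with two changes in the
proof.

First, use $p_N^\pm=v_2\pm\psi_N$ for the species $f^\pm$. Then
\eqref{invariants} holds with both right-hand sides multiplied by $\pm1$.
Second, let $\rho^\pm$ and $j^\pm$ be the moments of $f^\pm$, and in
Lemma~\ref{L:bound} use $q^\pm(t,x)=\int_0^x\rho^\pm(t,y)\,dy$ in place of $E_1$.
Integrating the Vlasov equation gives $\partial_tq^\pm=-j_1^\pm$, and so
$0\leq q^\pm\leq\|f_0^\pm\|_{L^1}$. Thus \eqref{flux} holds for each $j_2^\pm$,
and $E_1=\lambda+q^+-q^-$ is bounded. The proofs of \eqref{goal} and \eqref{key}
then apply to each species separately.

\section{Appendix}

\begin{lemma}\label{L:even}
If $\beta\in C_c^\infty([0,T)\times\R^2)$ is even in $v_1$, then
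$\beta(t,v)=a(t,\la v\ra,v_2)$ for some $a\in C_c^1([0,T)\times\R^2)$.
\end{lemma}

\begin{proof}
Let $A(t,s,p)=\beta(t,\sqrt s,p)$ for $s\geq0$. Since $\partial_{v_1}\beta$
vanishes at $v_1=0$, for $s>0$ we have
\[
\partial_sA=\frac{\partial_{v_1}\beta(t,\sqrt s,p)}{2\sqrt s}
=\frac12\int_0^1\partial_{v_1}^2\beta(t,\theta\sqrt s,p)\,d\theta .
\]
Hence $A$ is $C^1$ up to $s=0$. The formula $A(t,s,p)=3A(t,-s,p)-2A(t,-2s,p)$ for
$s<0$ extends it to a function in $C_c^1([0,T)\times\R^2)$. Take
$a(t,e,p)=A(t,e^2-1-p^2,p)$.
\end{proof}

\end{document}
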